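\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\done}{\hfill$\Box$\medskip}

\title{A Short Proof of Stability in Transport-Based Photoacoustics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the recovery of the optical coefficients of a transport equation
from the energy that incoming light deposits in a domain. Bal, Jollivet and
Jugnon showed that these data determine the absorption and the total
attenuation with Lipschitz stability. Their argument estimates the kernels of
the successive orders of scattering. We prove the same theorem, for bounded
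measurable coefficients and in every dimension $n\ge2$, without computing any
such kernel. Scattered light deposits its energy in $L^{1+1/n}$, so it is not
seen by test functions that shrink to a line. The inequality behind this fact
also gives short proofs of the singular decomposition of the data and of
uniqueness for the Henyey--Greenstein anisotropy coefficient.
\end{abstract}

\section{Introduction}

In photoacoustic imaging, a light pulse heats a tissue, and the resulting sound
is recorded at the surface. Inverting the wave equation yields the deposited
energy. It then remains to find the optical coefficients from this internal
quantity. When light obeys a transport equation, the data for this second step
form an operator $A$ that maps the illumination to the deposited energy.

The basic result is due to Bal, Jollivet and Jugnon \cite[Theorem 2.6]{BJJ}: if
the absorption $\sigma_a$ and the total attenuation $\sigma$ are even in the
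direction, then $A$ determines both, with Lipschitz stability. This is our main
theorem, Theorem \ref{thm:main} below. The proof in \cite{BJJ} follows the
method of singular decomposition developed for boundary data in \cite{CS,BJ}.
It computes the kernel of $m$-fold scattering, bounds it by induction on $m$
with a separate analysis in the plane, and estimates the remainder of the series
\cite[Lemmas 3.1--3.3 and Appendix]{BJJ}. The unscattered, or ballistic, light
is then isolated by concentrating the source at Lebesgue points, using an
approximation result from \cite{MST}. The stability results for scattering media
in \cite{MR} build on this analysis. For a recent local method near the
boundary, see \cite{BKT}.

The proof given here needs none of these steps. All scattered light is treated
at once, by one application of Young's inequality. The source is never
concentrated: the duality between $L^1$ and $L^\infty$ gives an inequality on
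almost every line, and only the test function is shrunk afterwards. The complete
proof of the main theorem, including the solvability of the transport equation,
consists of Lemma \ref{lem:basic} and the first two proofs of section
\ref{sec:ballistic}.

Several ingredients are borrowed. The last step, which compares the two
orientations of a line and uses the knowledge of $\sigma$ near the boundary, is
that of \cite{BJJ}, written in logarithmic form. Contraction in a norm weighted
by $\sigma$ is standard; see \cite{ES}. Inequality \eqref{eq:peierls} is the
classical bound underlying the Peierls integral equation. The closest precedent
for our treatment of scattering is the work of Li and Sun \cite{LS}. They prove
uniqueness for continuous coefficients from boundary data by regarding
scattering as a source term that satisfies an a priori bound.

Section \ref{sec:main} states the main theorem together with the companion
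results of \cite{BJJ}, and says where our versions of the latter differ from the
printed ones. Section \ref{sec:forward} contains the estimates on the transport
equation, and section \ref{sec:inverse} the stability proofs.

\section{Setting and main results}\label{sec:main}

\subsection{Transport with internal measurements}

Let $X\subset\R^n$, $n\ge2$, be a bounded convex open set with $C^1$ boundary,
outer normal $\nu$ and diameter $D$. The coefficients $\sigma(x,v)$ and
$k(x,v',v)$ are measurable, with values in $[0,M]$. We set
\[
 \sigma_s(x,v)=\int_{\Sp}k(x,v,v')\,dv',\qquad \sigma_a=\sigma-\sigma_s,
\]
and assume $\sigma_a\ge\sigma_0>0$. Unless stated otherwise, constants $C$ depend
only on $n$, $D$, $M$ and $\sigma_0$. The photon density solves
\begin{equation}\label{eq:transport}
 v\cdot\nabla_xu+\sigma u=\int_{\Sp}k(x,v',v)u(x,v')\,dv'
 \ \text{ in }X\times\Sp,\qquad u=\phi\ \text{ on }\Gamma_-,
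\end{equation}
where $\Gamma_-=\{(x',v')\in\partial X\times\Sp:\nu(x')\cdot v'<0\}$ carries the
measure $d\xi=|\nu(x')\cdot v'|\,d\mu(x')\,dv'$ and $\mu$ is surface measure.
The data are given by the albedo operator
\[
 A:L^1(\Gamma_-,d\xi)\to L^1(X),\qquad
 A\phi(x)=\int_{\Sp}\sigma_a(x,v)u(x,v)\,dv .
\]

We view $\ell=(x',v')\in\Gamma_-$ as the oriented chord $\ell(t)=x'+tv'$,
$0<t<L$, of $X$. We write $d=d(x,\ell)$ for the distance from $x$ to the line
that carries $\ell$. If $z$ is the orthogonal projection of $x'$ onto the
hyperplane normal to $v'$, then $d\xi=dz\,dv'$. In particular, reversing the
orientation of chords preserves $d\xi$, and by Fubini's theorem
\begin{equation}\label{eq:chords}
 \int_XF(x)\,dx=\int\!\!\int_0^LF(\ell(t))\,dt\,dz\qquad\text{for each fixed }v'.
\end{equation}
Here $z$ ranges over a set of measure at most $D^{n-1}$.

Let $E(x,y)=\exp(-\int_0^{|x-y|}\sigma(y+rv,v)\,dr)$, with $v=(x-y)/|x-y|$, be the
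attenuation from $y$ to $x$. As usual, \eqref{eq:transport} is understood in the
integrated form $u=J\phi+Ku$, where
\begin{align*}
 J\phi(\ell(t),v')&=E(\ell(t),x')\,\phi(\ell),\\
 Ku(x,v)&=\int_{\{t>0:\ x-tv\in X\}}E(x,x-tv)\int_{\Sp}k(x-tv,v',v)u(x-tv,v')\,dv'\,dt .
\end{align*}

\subsection{Decomposition of the albedo operator}

Put $A_m\phi=\int\sigma_aK^mJ\phi\,dv$ and $\mathcal G_2=A-A_0-A_1$. By
\eqref{eq:chords}, the ballistic part $A_0$ is given, for bounded $f$, by
\begin{equation}\label{eq:A0}
 \int_XfA_0\phi\,dx=\int_{\Gamma_-}\phi(\ell)\int_0^L\eta_\ell(t)f(\ell(t))\,dt\,d\xi,
 \qquad \eta_\ell(t)=\sigma_a(\ell(t),v')E(\ell(t),x').
\end{equation}
The next theorem describes the other two parts. It is used only to study
anisotropy, and plays no role in the main theorem. We take kernels with respect
to $d\xi$, so ours are those of \cite{BJJ} divided by $|\nu(x')\cdot v'|$. Define
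\[
 w(x,\ell)=\int_0^L\frac{dt}{|x-\ell(t)|^{n-1}},\qquad
 w_2=1+w,\quad c_2=2,\qquad w_n=d^{2-n},\quad c_n=1\quad(n\ge3).
\]
With $\chi(x,v',v)=\sigma_a(x,v)k(x,v',v)$ and a unit vector $v^\perp$ orthogonal
to $v'$, let
\[
 P(x,v',v^\perp)=\begin{cases}
 \chi(x,v',v')+\chi(x,v',-v'),&n=2,\\[2pt]
 \int_0^\pi\chi(x,v',\cos\theta\,v'+\sin\theta\,v^\perp)\sin^{n-3}\theta\,d\theta,&n\ge3.
 \end{cases}
\]

\begin{theorem}\label{thm:decomp}
The operators $A_1$ and $\mathcal G_2$ have kernels $\alpha_1$ and $\Gamma_2$, with
\begin{equation}\label{eq:alpha1}
 \alpha_1(x,\ell)=\int_0^L\frac{\sigma_a(x,v)k(y,v',v)E(x,y)E(y,x')}{|x-y|^{n-1}}\,dt,
 \qquad y=\ell(t),\quad v=\frac{x-y}{|x-y|},
\end{equation}
\begin{equation}\label{eq:Gamma2}
 0\le\Gamma_2\le C\ \ (n=2),\qquad
 0\le\Gamma_2\le C\ln(1+2D/d)\ \ (n=3),\qquad
 0\le\Gamma_2\le Cd^{3-n}\ \ (n\ge4).
\end{equation}
If $\sigma$ and $k$ are continuous and $x=\ell(t)$ with $0<t<L$, then
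\begin{equation}\label{eq:limit}
 \lim_{\lambda\to0^+}\frac{\alpha_1(x+\lambda v^\perp,\ell)}{w_n(x+\lambda v^\perp,\ell)}
 =\frac{E(x,x')P(x,v',v^\perp)}{c_n}.
\end{equation}
When $n=2$, the denominator on the left is asymptotic to $2\ln(1/\lambda)$.
\end{theorem}

This corresponds to \cite[Theorems 2.1 and 2.2]{BJJ} and is proved in section
\ref{sec:kernels}. The logarithm for $n=3$ appears in \cite[Lemma 3.2]{BJJ} but
is missing from Theorem 2.1 there. We check after the proof that it is needed.

\subsection{Stability estimates}

Let $(\tilde\sigma,\tilde k)$ be a second pair of coefficients with the same
bounds, and mark the associated objects with a tilde. Let
$\Gamma_1=\alpha_1+\Gamma_2$ be the kernel of $A-A_0$. The errors in the data are
\[
 \eps=\|A-\tilde A\|_{\mathcal L(L^1(\Gamma_-,d\xi);L^1(X))},\qquad
 N=\big\|(\Gamma_1-\tilde\Gamma_1)/w_n\big\|_{L^\infty(X\times\Gamma_-)} .
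\]

\begin{theorem}\label{thm:ballistic}
For almost every $\ell\in\Gamma_-$, we have
$\displaystyle\int_0^L|\eta_\ell-\tilde\eta_\ell|\,dt\le\eps$.
\end{theorem}

\begin{theorem}\label{thm:single}
Suppose that $\sigma,k,\tilde\sigma,\tilde k$ are continuous. For every $\ell$,
every $x=\ell(t)$ with $0<t<L$ and every $v^\perp$,
\[
 \big|E(x,x')P(x,v',v^\perp)-\tilde E(x,x')\tilde P(x,v',v^\perp)\big|\le c_nN .
\]
\end{theorem}

These are \cite[Theorems 2.3 and 2.4]{BJJ}, proved here in sections
\ref{sec:ballistic} and \ref{sec:single}. The factor $c_2=2$ is absent from
\cite{BJJ}. It too is needed, as we show after the proof.

\subsection{Recovery of absorption and attenuation}

Let $W^{-1,1}(X)$ be the dual of the space of Lipschitz functions with compact
support in $X$, normed by $\|f\|_\infty+\|\nabla f\|_\infty$.

\begin{theorem}[Main theorem]\label{thm:main}
Suppose that $\sigma,\sigma_a,\tilde\sigma,\tilde\sigma_a$ are even in $v$. If
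$A=\tilde A$, then $\sigma=\tilde\sigma$ and $\sigma_a=\tilde\sigma_a$ almost
everywhere. If $\sigma=\tilde\sigma$ at distance less than $\delta_0$ from
$\partial X$, for some $\delta_0>0$, then
\begin{equation}\label{eq:main}
 \|\sigma-\tilde\sigma\|_{L^\infty(\Sp;W^{-1,1}(X))}
 +\|\sigma_a-\tilde\sigma_a\|_{L^\infty(\Sp;L^1(X))}
 \le\frac{D^{n-1}e^{MD}}{\sigma_0}\Big(1+M+\frac{MD}{\delta_0}\Big)\,\eps .
\end{equation}
\end{theorem}

Without scattering, neither the symmetry nor the hypothesis near the boundary is
required \cite[Theorem 2.5]{BJJ}.

\begin{corollary}\label{cor:free}
If $k=\tilde k=0$, then
$\|\sigma_a-\tilde\sigma_a\|_{L^\infty(\Sp;L^1(X))}\le D^{n-1}e^{MD}(1+MD)\,\eps$.
\end{corollary}

Both results are proved in section \ref{sec:ballistic}.

\subsection{Henyey--Greenstein kernels}

Suppose now that both media have continuous coefficients of the form
$\sigma_a(x)$ and $k(x,v'\cdot v)$. Then $P=\sigma_a(x)\sigma_g(x)$, where
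$\sigma_g(x)=k(x,1)+k(x,-1)$ if $n=2$, and
$\sigma_g(x)=\int_0^\pi k(x,\cos\theta)\sin^{n-3}\theta\,d\theta$ if $n\ge3$. In
dimensions $n=2,3$, the Henyey--Greenstein model is
\[
 k(x,\cos\theta)=\frac{\sigma_s(x)}{|\Sp|}\,
 \frac{1-g(x)^2}{(1+g(x)^2-2g(x)\cos\theta)^{n/2}},\qquad 0\le g<1 .
\]
In this model $\sigma_g=\sigma_sh(g)$, with
\[
 h(\kappa)=\frac{1+\kappa^2}{\pi(1-\kappa^2)}\quad(n=2),\qquad
 h(\kappa)=\frac{1-\kappa^2}{4\pi}\int_0^\pi\frac{d\theta}{|1-\kappa e^{i\theta}|^3}\quad(n=3).
\]

\begin{theorem}\label{thm:HG}
{\rm(a)} For all $n\ge2$, we have $\|\sigma_g-\tilde\sigma_g\|_{L^1(X)}\le C(N+\eps)$.

{\rm(b)} In the Henyey--Greenstein model, $A$ determines $g$ almost everywhere on
$\{\sigma_s>0\}$.

{\rm(c)} In that model, suppose also that $\sigma=\tilde\sigma$ at distance less
than $\delta_0$ from $\partial X$, that $\sigma_s\ge\sigma_{s,0}>0$, and that $h(g)$
and $h(\tilde g)$ lie in $W^{1,\infty}(X)$. Then
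$\|h(g)-h(\tilde g)\|_{L^2(X)}\le C(N+\eps)^{1/2}$, where $C$ now depends also on
$\delta_0$, $\sigma_{s,0}$ and the two $W^{1,\infty}$ norms.
\end{theorem}

The proof is in section \ref{sec:single}. Part (a) is the first estimate of
\cite[Theorem 2.10]{BJJ}, and part (b) is \cite[Theorem 2.8]{BJJ}. Part (c) does
not reach the second estimate of \cite[Theorem 2.10]{BJJ}, which asserts a
Lipschitz bound in $L^1$. The argument given there controls
$\|(\sigma-\tilde\sigma)h(g)\|_{L^1}$ by $\|\sigma-\tilde\sigma\|_{W^{-1,1}}$, a step
that fails when $\sigma-\tilde\sigma$ oscillates rapidly. We make no claim about
that Lipschitz bound, and Theorem \ref{thm:main} does not involve it.

\section{Estimates for the transport equation}\label{sec:forward}

\subsection{Scattering improves integrability}

Write $\av u(x)=\int_{\Sp}|u(x,v)|\,dv$, extended by zero outside $X$. Set
\[
 G(x)=|x|^{1-n}\mathbf 1_{\{|x|<D\}},\qquad p=1+1/n .
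\]
Since $(n-1)p<n$, we have $G\in L^p(\R^n)$. The exponent conjugate to $p$ is $n+1$.

\begin{lemma}\label{lem:basic}
For $\phi\in L^1(\Gamma_-,d\xi)$, the equation $u=J\phi+Ku$ has the unique solution
$u=\sum_{m\ge0}K^mJ\phi$ in $L^1(X\times\Sp)$, and $\|u\|_1\le\|\phi\|_1/\sigma_0$.
For every $U\in L^1(X\times\Sp)$,
\begin{equation}\label{eq:peierls}
 \av{KU}\le M\,G*\av U .
\end{equation}
Consequently, with $C_1=M^2\|G\|_p/\sigma_0$,
\begin{equation}\label{eq:gain}
 \|(A-A_0)\phi\|_{L^p(X)}\le C_1\|\phi\|_1 .
\end{equation}
\end{lemma}

\paragraph{Proof of Lemma \ref{lem:basic}.}
Along a chord, $\int_r^L\sigma(\ell(t),v')E(\ell(t),\ell(r))\,dt\le1$, because the
integrand is $-\partial_tE(\ell(t),\ell(r))$. Integrating over all chords gives
\[
 \|\sigma J\phi\|_1\le\|\phi\|_1,\qquad
 \|\sigma KU\|_1\le\|\sigma_sU\|_1\le(1-\sigma_0/M)\|\sigma U\|_1 .
\]
Thus $K$ is a strict contraction for the equivalent norm $\|\sigma U\|_1$, which
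gives existence, uniqueness and the series. Moreover,
$\|\sigma u\|_1\le\|\phi\|_1+\|\sigma_su\|_1$, that is, $\|\sigma_au\|_1\le\|\phi\|_1$.

Since $E\le1$ and $k\le M$, we have $|KU(x,v)|\le M\int_0^D\av U(x-tv)\,dt$.
Integration in $v$ yields \eqref{eq:peierls}, by polar coordinates. Finally,
\[
 |(A-A_0)\phi|=\Big|\int_{\Sp}\sigma_aKu\,dv\Big|\le M^2\,G*\av u ,
\]
and \eqref{eq:gain} follows from $\|G*\av u\|_p\le\|G\|_p\|u\|_1$. \done

\subsection{Kernels of the scattered parts}\label{sec:kernels}

A reader interested only in the main theorem may go directly to section
\ref{sec:ballistic}.

\paragraph{Proof of Theorem \ref{thm:decomp}.}
In the integral defining $A_1\phi(x)$, substitute $y=x-tv$, so that
$dt\,dv=|x-y|^{1-n}dy$, and then apply \eqref{eq:chords} to $y$. This gives
\eqref{eq:alpha1}. For $\phi\ge0$, the same computation gives
$\av{KJ\phi}(x)\le M\int w(x,\ell)\phi(\ell)\,d\xi$.

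Let $\beta=n-2$ if $n\ge3$, and $\beta=1/2$ if $n=2$. Then $w\le Cd^{-\beta}$. For
$n\ge3$ this follows by scaling, and for $n=2$ from
$(r^2+d^2)^{-1/2}\le|r|^{-1/2}d^{-1/2}$. We claim that, for each fixed $\ell$,
\begin{equation}\label{eq:W}
 G*d^{-\beta}\le CW,\qquad W:=\int_0^{2D}\frac{dr}{(r+d)^\beta}\le2D\,d^{-\beta}.
\end{equation}
To see this, we use the standard bound
$\int_{B(x,r)}d(y)^{-\beta}dy\le Cr^n(r+d(x))^{-\beta}$. If $d(x)\ge2r$, it holds
because $d\ge(r+d(x))/3$ on the ball. If $d(x)<2r$, the ball lies in a cylinder
of radius $3r$ and length $2r$ about the line, and the integral over this
cylinder is $Cr^{n-\beta}$ because $\beta<n-1$. Since
$G\le C\int_0^{2D}\mathbf 1_{B(0,r)}\,r^{-n}dr$, the claim follows.

Let $\phi\ge0$. By \eqref{eq:peierls}, \eqref{eq:W} and induction,
$\av{K^mJ\phi}\le C\int W\phi\,d\xi$ for $2\le m\le n$. The remainder of the series
is $K^{n+1}u$. By \eqref{eq:peierls} and Young's inequality for $n+1$ factors $G$,
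which applies since $(n+1)(1-1/p)=1$,
\[
 \av{K^{n+1}u}\le M^{n+1}\|G\|_p^{n+1}\|u\|_1\le C\|\phi\|_1 .
\]
On $X$ we have $d\le D$, so $W$ is bounded below by a positive constant. Hence
\[
 0\le\mathcal G_2\phi\le C\int_{\Gamma_-}W\phi\,d\xi\qquad\text{for all }\phi\ge0 .
\]
The ball bound shows that $\int_XW\,dx\le C$, so $W\,dx\,d\xi$ is a finite measure.
Consider the functional $f\otimes\phi\mapsto\int f\mathcal G_2\phi\,dx$ on linear
combinations of indicators of measurable rectangles. Writing such a combination
with disjoint rectangles, we see that the functional is positive and has norm at
most $C$ in $L^1(W\,dx\,d\xi)$. By density and duality, $\mathcal G_2$ has a kernel
with $0\le\Gamma_2\le CW$. Evaluating $W$ gives \eqref{eq:Gamma2}.

For \eqref{eq:limit}, put $y=x-rv'$ in \eqref{eq:alpha1}:
\[
 \alpha_1(x+\lambda v^\perp,\ell)=\int_{t-L}^{t}\frac{F(r,\lambda)\,dr}{(r^2+\lambda^2)^{(n-1)/2}},
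 \qquad 0\le F\le M^2 .
\]
By continuity, $F\to E(x,x')\chi(x,v',v)$ whenever $(r,\lambda)\to0$ and the
direction of $rv'+\lambda v^\perp$ tends to $v$. If $n\ge3$, substitute
$r=\lambda\cot\theta$. The direction becomes $\cos\theta\,v'+\sin\theta\,v^\perp$, the
measure becomes $\lambda^{2-n}\sin^{n-3}\theta\,d\theta$, and dominated convergence
applies. If $n=2$, put $\Lambda=\ln(1/\lambda)$. The measure has primitive
$\operatorname{arcsinh}(r/\lambda)$. It therefore gives mass $\Lambda+O(\ln\Lambda)$
to each of the two intervals $\lambda\Lambda<\pm r<1/\Lambda$, and mass
$O(\ln\Lambda)$ to the rest of $[-D,D]$. On these intervals,
$F\to E(x,x')\chi(x,v',\pm v')$ uniformly. Thus $\alpha_1/\Lambda\to EP$ and
$w_2/\Lambda\to2$. \done

The logarithm in \eqref{eq:Gamma2} cannot be removed. If $n=3$ and $\sigma,k$ are
positive constants, then $E\ge e^{-MD}$, so the bounds on the first two
collisions can be reversed: $\Gamma_2(x,\ell)\ge c\int_X|x-y|^{-2}w(y,\ell)\,dy$ with
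$c>0$. Near an interior point of $\ell$ we have $w\ge c/d$, and $d(y)\le2|x-y|$ as
soon as $|x-y|\ge d(x)$. The integral thus grows at least like $\ln(1/d(x))$.

\section{Proofs of the stability estimates}\label{sec:inverse}

\subsection{The ballistic part}\label{sec:ballistic}

\paragraph{Proof of Theorem \ref{thm:ballistic}.}
Let $f\in C(\overline X)$. Since $A_0-\tilde A_0=(A-\tilde A)-(A-A_0)+(\tilde A-\tilde A_0)$,
H\"older's inequality and \eqref{eq:gain} give
\[
 \Big|\int_Xf\,(A_0-\tilde A_0)\phi\,dx\Big|
 \le\big(\eps\|f\|_\infty+2C_1\|f\|_{L^{n+1}(X)}\big)\|\phi\|_1
\]
for all $\phi\in L^1(\Gamma_-,d\xi)$. By \eqref{eq:A0}, this means that for almost
every $\ell$,
\begin{equation}\label{eq:dual}
 \Big|\int_0^L(\eta_\ell-\tilde\eta_\ell)(t)\,f(\ell(t))\,dt\Big|
 \le\eps\|f\|_\infty+2C_1\|f\|_{L^{n+1}(X)} .
\end{equation}
Both sides are continuous in $f$, and $C(\overline X)$ is separable. Hence there is
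a single null set of chords outside which \eqref{eq:dual} holds for all $f$.

Fix $\ell$ outside this set and a continuous function $\psi:\R\to[-1,1]$. Apply
\eqref{eq:dual} to
\[
 f_j(x)=\psi\big((x-x')\cdot v'\big)\,e^{-j\,d(x,\ell)} .
\]
We have $f_j(\ell(t))=\psi(t)$ and $|f_j|\le1$. Since a line has measure zero,
$\|f_j\|_{L^{n+1}(X)}\to0$ as $j\to\infty$. Therefore
$|\int_0^L(\eta_\ell-\tilde\eta_\ell)\psi\,dt|\le\eps$, and the supremum over $\psi$
gives the theorem. \done

\paragraph{Proof of Theorem \ref{thm:main}.}
For almost every $\ell$, Theorem \ref{thm:ballistic} holds both for $\ell$ and for
the reversed chord $\ell^*$, and the hypotheses on the coefficients hold almost
everywhere along $\ell$. Fix such a chord and set
\[
 b(t)=\ln\frac{\sigma_a}{\tilde\sigma_a}(\ell(t),v'),\qquad
 s(t)=\int_0^t(\sigma-\tilde\sigma)(\ell(r),v')\,dr,\qquad \bar s=\tfrac12s(L).
\]
Since the coefficients are even in $v$,
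\[
 \ln\frac{\eta_\ell}{\tilde\eta_\ell}(t)=b(t)-s(t),\qquad
 \ln\frac{\eta_{\ell^*}}{\tilde\eta_{\ell^*}}(L-t)=b(t)+s(t)-2\bar s .
\]
All four functions $\eta$ are at least $\sigma_0e^{-MD}$. By Theorem
\ref{thm:ballistic}, each of the two logarithms thus has $L^1(0,L)$ norm at most
$\eps_1=e^{MD}\eps/\sigma_0$. Their half-difference and half-sum give
\begin{equation}\label{eq:two}
 \int_0^L|s-\bar s|\,dt\le\eps_1,\qquad \int_0^L|b-\bar s|\,dt\le\eps_1 .
\end{equation}
If $\eps=0$, then $s\equiv\bar s$, and $s(0)=0$ forces $s=b=0$. This proves uniqueness.

If $f$ is Lipschitz with compact support in $X$, an integration by parts gives
\[
 \Big|\int_0^L(\sigma-\tilde\sigma)(\ell(t),v')f(\ell(t))\,dt\Big|
 =\Big|\int_0^L(s-\bar s)\,\frac{d}{dt}f(\ell(t))\,dt\Big|\le\eps_1\|\nabla f\|_\infty .
\]
By the hypothesis near the boundary, $s$ vanishes on $[0,\min(\delta_0,L)]$. If
$L\le\delta_0$, then $\bar s=0$. Otherwise, the first bound in \eqref{eq:two} gives
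$\delta_0|\bar s|\le\eps_1$. In both cases, the second bound and
$|\sigma_a-\tilde\sigma_a|\le M|b|$ yield
\[
 \int_0^L|\sigma_a-\tilde\sigma_a|(\ell(t),v')\,dt\le M(1+D/\delta_0)\,\eps_1 .
\]
For almost every $v'$, the last two displays hold for almost every $z$.
Integrating them in $z$ with \eqref{eq:chords} gives \eqref{eq:main}. \done

\paragraph{Proof of Corollary \ref{cor:free}.}
Let $\zeta(t)=E(\ell(t),x')\ge e^{-MD}$. When $k=0$, we have $\eta_\ell=-\zeta'$ and
$\zeta(0)=1$, so Theorem \ref{thm:ballistic} gives $|\zeta-\tilde\zeta|\le\eps$.
It remains to integrate the absolute value of
$\sigma_a-\tilde\sigma_a=[\eta_\ell-\tilde\eta_\ell-\tilde\sigma_a(\zeta-\tilde\zeta)]/\zeta$
in $t$ and $z$. \done

\subsection{Single scattering}\label{sec:single}

\paragraph{Proof of Theorem \ref{thm:single}.}
The bound $0\le\Gamma_2,\tilde\Gamma_2\le CW$ of section \ref{sec:kernels} gives
\[
 |\alpha_1-\tilde\alpha_1|\le Nw_n+CW\qquad\text{almost everywhere on }X\times\Gamma_- .
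\]
By convexity, $L$ is a continuous function of $\ell$. By dominated convergence,
every term of this inequality is then continuous on $\{d>0\}$, so the inequality
holds everywhere on that set. Evaluate it at $(x+\lambda v^\perp,\ell)$, divide by
$w_n$, and let $\lambda\to0^+$. Since $W/w_n\to0$, the result follows from
\eqref{eq:limit}. \done

To see that $c_2=2$ cannot be lowered, take $n=2$, $\sigma=\tilde\sigma=1$,
$\tilde k=0$, and a small constant $k$. The factor $M$ in \eqref{eq:peierls} may be
replaced by $k$, so $\alpha_1\le kw$ and $\Gamma_2=O(k^2)$. Hence $N\le k+O(k^2)$,
whereas $EP\to2k+O(k^2)$ as $x\to x'$.

\paragraph{Proof of Theorem \ref{thm:HG}.}
(a) At $x=\ell(t)$, Theorem \ref{thm:single} reads
$|\eta_\ell\sigma_g-\tilde\eta_\ell\tilde\sigma_g|\le c_nN$. Since
$\tilde\sigma_g\le\pi M$, it follows that
\[
 \sigma_0e^{-MD}|\sigma_g-\tilde\sigma_g|\le2N+\pi M|\eta_\ell-\tilde\eta_\ell| .
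\]
Choose a direction in which Theorem \ref{thm:ballistic} holds for almost every
$z$, and integrate with \eqref{eq:chords}.

(b) If $A=\tilde A$, Theorem \ref{thm:main} gives $\sigma_s=\tilde\sigma_s$ and
$A_0=\tilde A_0$. Hence $N=0$, and (a) gives $\sigma_sh(g)=\sigma_sh(\tilde g)$. It
suffices to show that $h$ is strictly increasing on $[0,1)$, which is clear for
$n=2$. For $n=3$, expand
$(1-\kappa e^{i\theta})^{-3/2}=\sum_{j\ge0}a_j\kappa^je^{ij\theta}$, where $a_0=1$ and
$a_j=(1+\frac1{2j})a_{j-1}$. By Parseval's identity,
\[
 4h(\kappa)=(1-\kappa^2)\sum_{j\ge0}a_j^2\kappa^{2j}
 =1+\sum_{j\ge1}(a_j^2-a_{j-1}^2)\kappa^{2j},
\]
and all the coefficients of the last series are positive.

(c) With $q=h(g)-h(\tilde g)$, we have
\[
 \sigma_sq=(\sigma_g-\tilde\sigma_g)+(\sigma_a-\tilde\sigma_a)h(\tilde g)
 -(\sigma-\tilde\sigma)h(\tilde g).
\]
Multiply by $q$ and integrate over $X$. The first two terms on the right are
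bounded by (a) and \eqref{eq:main}. In the third, we may insert a Lipschitz
cutoff that is compactly supported in $X$ and equal to $1$ at distance at least
$\delta_0$ from $\partial X$. The $W^{-1,1}$ bound in \eqref{eq:main} then applies,
and we obtain $\sigma_{s,0}\|q\|_{L^2(X)}^2\le C(N+\eps)$. \done

\end{document}
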